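\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\renewcommand{\theresult}{\Roman{result}}
\newtheorem*{reduction}{Reduction}
\newtheorem*{lemma}{Decoupling lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\F}{\mathcal F}
\newcommand{\Wnp}{W_{\rm np}}
\newcommand{\Wred}{W_{\rm red}}

\title{A Construction of Fourteen-Field de Sitter Minima from\\
Integer Non-Geometric Fluxes in Heterotic Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the four-dimensional supergravity of the heterotic string on
$T^6/(\mathbb Z_2\times\mathbb Z_2)$ has infinitely many de Sitter minima in
which the axio-dilaton and all untwisted K\"ahler and complex-structure moduli
are massive. The K\"ahler potential is the tree-level one. The fluxes are
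integers, include $R$-flux, and obey all source-free Bianchi identities. One
gaugino condensate with duality-invariant thresholds suffices, whatever its
exponent and prefactor, and the four-dimensional coupling and the vacuum energy
can then be made arbitrarily small. Without thresholds a racetrack suffices, and
the minima are dense in the geometric moduli space. The small flux
superpotential comes from a pair of conjugate couplings $m\pm n\sqrt2$. These are
theorems about the effective supergravity. The fluxes are large, and we do not
claim a controlled lift to string theory.
\end{abstract}

Whether string theory has metastable de Sitter (dS) vacua is still undecided.
Classical supergravity excludes them under broad assumptions~\cite{MN}. The
best-known proposals combine type IIB fluxes with quantum effects and a separate
uplifting sector~\cite{KKLT,LVS}. Non-geometric fluxes~\cite{STW} give stable dS
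points in type II effective theories~\cite{dCGM,BDD}, but it has proved hard to
meet stability and all flux constraints together~\cite{Plauschinn}.
Appendix~\ref{app:comp} compares the earlier constructions with ours.

The heterotic string is more restrictive. At string tree level, dS is excluded
even when $\alpha'$ corrections are included~\cite{GJZ,KMMS}. Gaugino
condensation supplies a potential for the dilaton~\cite{DRSW}, but the condensate
is exponentially small at weak coupling and quantized flux is not~\cite{RW}. This
obstacle persists. For $H$-flux on Calabi--Yau threefolds, supersymmetric points
with small superpotential were recently excluded at large complex structure, and
the best values found elsewhere are of order one~\cite{BCLLO}.

Faizal and Shabir~\cite{FS} proposed combining $R$-flux with a gaugino condensate.
They retain two real fields, the dilaton $\Phi$ and a breathing mode $\sigma$,
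with potential
\begin{equation}
V=e^{2\Phi}\bigl(-Ae^{-2\sigma}+Be^{-4\sigma}\bigr)+De^{a\Phi},
\end{equation}
and find an extremum of positive energy for $0<a<2$. They leave the other moduli
untreated and note that the coupling does not scale with the flux. There is also
a difficulty with stability. Since $(\partial_\Phi-2)(\partial_\Phi-a)V=0$, every
extremum has
\begin{equation}\label{tachyon}
\partial_\Phi^2V=-2aV ,
\end{equation}
so the dilaton is tachyonic whenever $V>0$. Replacing the last term by their
double exponential $V_{\rm np}=De^{b\Phi-u}$, with $u=2ae^{-\Phi}$ and $b,D>0$,
gives $\partial_\Phi^2V=-2(b+u)V-uV_{\rm np}$ and the same conclusion.

In this letter we obtain true minima from non-geometric flux and gaugino
condensation, with fourteen real fields stabilized. We first state the inputs.
The fields are the axio-dilaton $S$, with $\re S=g_4^{-2}$, and the six untwisted
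moduli $z=(z_1,\dots,z_6)=(T_1,U_1,T_2,U_2,T_3,U_3)$ of
$T^6/(\mathbb Z_2\times\mathbb Z_2)$, each in the upper half-plane $\mathbb H$.
In Planck units~\cite{DKP,ACFI},
\begin{gather}
K=-\log(2\re S)-\sum_{j=1}^6\log(2\im z_j),\qquad W=\F(z)+\Wnp(S,z),\label{KW}\\
V=e^K\bigl(K^{I\bar J}D_IW\,\overline{D_JW}-3|W|^2\bigr),\qquad
m_{3/2}^2=e^K|W|^2 .\nonumber
\end{gather}
The flux superpotential $\F$ is a real polynomial of degree at most one in each
$z_j$. Its terms of total degree $0,1,2,3$ in the $T_i$ are the $H$, $f$, $Q$ and
$R$ fluxes.

Let $\mathcal E_i$ be the real span of $1,T_i,U_i,T_iU_i$, with the $O(2,2)$
metric whose nonzero entries are $\langle T_i,U_i\rangle=1$ and
$\langle1,T_iU_i\rangle=-1$. Then
$\F\in\mathcal E_1\otimes\mathcal E_2\otimes\mathcal E_3$ is a three-form
$\F_{ABC}$ of $O(6,6)$. We call it \emph{admissible} if its 64 coefficients are
integers and
\begin{equation}\label{bianchi}
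\F_{[AB}{}^{E}\F_{CD]E}=0,\qquad \F_{ABC}\F^{ABC}=0 .
\end{equation}
These are the Jacobi identities of the gauge algebra and the further identity
implied by the strong constraint of double field theory~\cite{STW,DFMR}. No
sources are allowed on the right-hand sides. A \emph{stable minimum} is a
critical point of $V$ whose Hessian is positive definite in all real fields.

For $\Wnp$ we consider the two standard choices. The first is the
T-duality-invariant condensate~\cite{FILQ}, in which the Dedekind function $\eta$
encodes the threshold corrections. The second is a racetrack~\cite{Krasnikov}
whose prefactors are constant, as the prefactor is in~\cite{FS}. In both cases
the hidden sector is given, and only the flux integers are chosen.

\begin{result}\label{one}
There is an absolute constant $v_0>0$ with the following property. Let
\begin{equation}\label{single}
\Wnp=Ae^{-aS}\prod_{j=1}^6\eta(z_j)^{-2}
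\end{equation}
with any $a>0$ and $A\neq0$, and let $0<v<v_0$. There is a sequence of admissible
fluxes, labelled by $N\to\infty$, whose potentials have stable minima with
$V/m_{3/2}^2\to v$. Along it, $\re S$, $\im T_{2,3}$ and $\im U_{2,3}$ grow
linearly in $N$, the moduli $T_1,U_1$ tend to any prescribed values, and
$m_{3/2}$ decreases exponentially in $N$.
\end{result}

\begin{result}\label{two}
Let $\Wnp=\Omega(S)$ be holomorphic, with $\Omega'(S_0)=0$ and
$\Omega(S_0)\Omega''(S_0)\neq0$ at a point with $\re S_0>0$. Let
$z^0\in\mathbb H^6$ and $0<v<6/25$. There is a sequence of admissible fluxes whose
potentials have stable minima converging to $(S_0,z^0)$, with
$V/m_{3/2}^2\to v$ and $m_{3/2}\to0$. With $q=\frac12\sqrt{3+v}$, the four
smallest values of $m^2/m_{3/2}^2$ tend to
\begin{equation}\label{masses}
2q(9-10q),\quad 2(36q^2-47q+14),\quad 2(8q^2-9q+2),\quad 2(6q-5)(5q-4).
\end{equation}
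\end{result}

In both results the $R$-flux is nonzero, four scalars have masses of order
$m_{3/2}$, and the other ten are parametrically heavier. Since $v$ can be as small
as we like, the Hubble rate can be made arbitrarily small compared with every
scalar mass. The hypothesis of Result~\ref{two} holds for every racetrack
$\Omega=A_1e^{-a_1S}+A_2e^{-a_2S}$ with $a_1>a_2>0$ and
$|a_1A_1|>|a_2A_2|>0$. Indeed, at $e^{(a_1-a_2)S_0}=-a_1A_1/(a_2A_2)$ we have
$\Omega'=0$ and $\Omega''=-a_1a_2\Omega\neq0$.

The construction has three steps. First, we find a linear family of solutions
of~\eqref{bianchi}. In auxiliary variables
$\zeta=(t_1,u_1,t_2,u_2,t_3,u_3)\in\mathbb H^6$ define
\begin{equation}\label{P}
P_\pm=(t_1\mp u_1)(t_2\mp u_2)+(t_1u_1\pm1)(t_3\mp u_3).
\end{equation}
An element $\gamma\in GL_2^+(\mathbb R)^6$ acts by the M\"obius maps
$z_j=\gamma_j\zeta_j$, and on fluxes by
\begin{equation}\label{action}
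(\gamma P)(z)=\frac{P(\zeta)}{J_\gamma(\zeta)},\qquad
J_\gamma=\prod_{j=1}^6(c_j\zeta_j+d_j),
\end{equation}
where $(c_j,d_j)$ is the bottom row of $\gamma_j$. Every flux
\begin{equation}\label{family}
\F=\gamma\,(\rho_+P_++\rho_-P_-),\qquad\rho_\pm\in\mathbb R,
\end{equation}
obeys~\eqref{bianchi}. Algebraically, it consists of two commuting duality twists
of the kind studied in~\cite{DH}.

Second, we impose quantization. For a dense set of $\gamma$, the
flux~\eqref{family} is integral when $\rho_\pm=m\pm n\sqrt2$ and $m,n$ are
multiples of a suitable integer. We can therefore send $\rho_+$ to infinity while
$\rho_-$ approaches any real number, however small. The large coupling gives
supersymmetric masses to four complex moduli and confines the fields to the locus
\begin{equation}\label{locus}
t_1=u_1=i,\qquad t_2=u_2=iY_1,\qquad t_3=u_3=iY_2,\qquad y_k:=\re Y_k>0 .
\end{equation}
On this locus $P_+=0$ and $P_-=-4(Y_1+iY_2)$. Only the small coupling survives,
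and it can be matched to a weakly coupled condensate.

To state the outcome, choose any $\gamma$ and any
$\sigma_0,\sigma_1\in\mathbb C$. Let $z(Y)$ be the image of~\eqref{locus} under
$\gamma$, and let $J(Y)=\prod_{j=3}^6(c_j\zeta_j+d_j)$. The \emph{reduced model}
is~\eqref{KW} restricted to $z=z(Y)$, with $\F$ replaced by
$[\sigma_0+\sigma_1(Y_1+iY_2)]/J$. After a K\"ahler transformation it reads
\begin{equation}\label{reduced}
\begin{aligned}
K_{\rm red}&=-\log\re S-2\log y_1-2\log y_2+\text{const},\\
\Wred&=\sigma_0+\sigma_1(Y_1+iY_2)+J(Y)\,\Wnp\bigl(S,z(Y)\bigr).
\end{aligned}
\end{equation}
Appendix~\ref{app:red} proves the following statement for any holomorphic $\Wnp$.

\begin{reduction}
Every stable minimum of a reduced model is a limit of stable minima
of~\eqref{KW} with admissible fluxes and nonzero $R$-flux. The values of $V$ and
$m_{3/2}$ and the six smallest scalar masses converge to those of the reduced
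model. The other eight masses diverge.
\end{reduction}

Third, we find dS minima of~\eqref{reduced}. For a K\"ahler potential
$-\sum_kn_k\log y_k$, stable supersymmetry breaking with $V\geq0$ requires
$\sum_kn_k>3$~\cite{GS}. The three K\"ahler moduli alone miss this bound. Tying
$T_2$ to $U_2$ and $T_3$ to $U_3$ gives $n_1+n_2=4$, which leaves room for dS
without an uplifting sector. With one condensate, the dilaton follows the
threshold correction, whose profile along~\eqref{locus} interrupts the runaway of
the $Y_k$ (Appendix~\ref{app:one}). With a racetrack, the flux cancels most of the
condensate and leaves a quadratic superpotential that we minimize exactly
(Appendix~\ref{app:two}).

The scope of these results is the supergravity~\eqref{KW}, with the conventional
rule that flux coefficients are integers. Three limitations matter for string
theory. (i)~Because $|\rho_+\rho_-|\geq1$, the fluxes are very large, and the
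eight heaviest masses eventually exceed the string scale. We do not control
$\alpha'$ corrections involving these fluxes, or their effect on $\Wnp$.
(ii)~In Result~\ref{one} the threshold term is about half the tree-level exponent
$aS$, and the volume grows faster than $\re S$. Thus $g_4\to0$ does not by itself
suppress loop corrections to $K$. In Result~\ref{two} the volume is freely
prescribed, but thresholds are omitted. (iii)~Charged, bundle and twisted fields
are truncated. If light, they could be tachyonic, and would then have to be
projected out or given supersymmetric masses. We also do not estimate tunnelling
rates.

Within this scope, flux quantization and the complete Bianchi identities do not
forbid heterotic dS minima, even with a tree-level K\"ahler potential and a
single condensate. A derivation of the refined dS conjecture~\cite{OPSV} in this
setting must use further input.

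\appendix

\section{Classical Fluxes and the Reduced Potential}\label{app:red}

We begin with~\eqref{bianchi}. Regard $\F$ as an element of the Clifford algebra
of $\mathcal E_1\oplus\mathcal E_2\oplus\mathcal E_3$. The square of a three-form
has components only in degrees four and zero, and these are proportional to the
two expressions in~\eqref{bianchi}. We must therefore show that $\F^2=0$.

Let $\ell_i\in\mathcal E_i$ be the constant polynomial. From~\eqref{P},
\begin{equation}
\rho_+P_++\rho_-P_-=B\ell_3+B'\ell_2 ,
\end{equation}
where $B$ is a bivector in the span of $t_1,u_1,t_2,u_2$ and $B'$ is a bivector
in the span of $\ell_1,t_1u_1,t_3,u_3$. These spans are orthogonal to each other
and to $\ell_2,\ell_3$. Hence $B$ and $B'$ commute with each other and with
$\ell_2,\ell_3$. The latter two vectors are null and orthogonal, so
\begin{equation}
(B\ell_3+B'\ell_2)^2=B^2\ell_3^2+B'^2\ell_2^2+BB'(\ell_3\ell_2+\ell_2\ell_3)=0 .
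\end{equation}
The metric on $\mathcal E_i=\mathbb R^2\otimes\mathbb R^2$ is, up to sign, the
product of the two symplectic forms. Thus $SL_2(\mathbb R)^6$ acts by isometries,
while scalar matrices only rescale $\F$. This proves~\eqref{bianchi} for the whole
family~\eqref{family}.

Next we need to integrate out heavy fields. The principle is
standard~\cite{BGS}; we prove the version that we use.

\begin{lemma}
Let $K$ be a fixed smooth K\"ahler potential in local coordinates
$(x,\phi)\in\mathbb C^r\times\mathbb C^l$. Let $W_N$ be holomorphic
superpotentials such that, as $N\to\infty$,
\begin{equation}\label{hyp}
W_N(\xi/N,\phi)\to L(\phi),\qquad(\partial_xW_N)(\xi/N,\phi)\to E(\xi,\phi)
\end{equation}
locally uniformly, with $\partial_\xi E$ invertible. Let $\phi_*$ be a stable
minimum of the potential $V_0$ defined by $K|_{x=0}$ and $L$. Let $E_0(\phi)$ be
the value of $E$ that minimizes the norm of the covector
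$(E+K_xL,\;D_\phi L)$ at $x=0$. Suppose that $E(\xi_*,\phi_*)=E_0(\phi_*)$ for
some $\xi_*$.

Then for large $N$ the potential $V_N$ has a stable minimum tending to
$(0,\phi_*)$. Its energy, gravitino mass and $2l$ smallest scalar masses tend to
those at $\phi_*$, and the other $2r$ masses diverge.
\end{lemma}

\begin{proof}
Use $(\xi,\phi)$ as coordinates. The potential is a fixed smooth function of the
point, of $W_N$ and of its first derivatives. By Cauchy's estimates the
limits~\eqref{hyp} hold with all derivatives. So $V_N$ converges locally in $C^2$
to
\begin{equation}
V_\infty=e^K\bigl(\|(E+K_xL,\;D_\phi L)\|^2-3|L|^2\bigr)\big|_{x=0}.
\end{equation}
The least norm of an extension of a covector from a subspace is its norm in the
induced metric. Completing the square therefore gives
\begin{equation}
V_\infty=V_0(\phi)+Q_\phi\bigl(E(\xi,\phi)-E_0(\phi)\bigr),
\end{equation}
with $Q_\phi$ a positive-definite Hermitian form. Since $(E-E_0,\phi)$ are smooth
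local coordinates, $(\xi_*,\phi_*)$ is a stable minimum of $V_\infty$. Such a
minimum persists under $C^2$-small perturbations.

The inverse squared masses are the eigenvalues of $\mathsf H_N^{-1}\mathsf G_N$,
where $\mathsf H_N$ is the Hessian and $\mathsf G_N$ the kinetic metric. In the
coordinates $(E-E_0,\phi)$, $\mathsf H_N$ tends to a positive block-diagonal
matrix whose $\phi$ block is the Hessian of $V_0$. Because $dx=d\xi/N$, the limit
of $\mathsf G_N$ has only a $\phi$ block, the induced metric. The claim about
masses follows.
\end{proof}

Multiplying $W$ by a constant, or adding a constant to $K$, rescales $V$ and all
squared masses by a common factor. We use this freedom below.

\begin{proof}[Proof of the Reduction]
A stable minimum of~\eqref{reduced} persists and varies continuously under small
changes of $\gamma,\sigma_0,\sigma_1$. By a diagonal argument we may make such
changes freely.

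We may therefore assume $\sigma_1\neq0$. Imaginary shifts of $Y_1$ and $Y_2$ change
$Y_1+iY_2$ by an arbitrary complex constant. They are real translations of
$\zeta_3,\dots,\zeta_6$ and can be absorbed in $\gamma$, so we may set
$\sigma_0=0$. On~\eqref{locus} we have $J_\gamma=J_0J$ with
$J_0=(ic_1+d_1)(ic_2+d_2)$. Multiplying $\gamma_1$ on the right by a rotation
leaves $T_1=\gamma_1(i)$ fixed and changes the phase of $J_0$ at will. Hence we
may assume that $\sigma_1=-4\rho/J_0$ with $\rho$ real.

Let $\delta\in GL_2^+(\mathbb R)^6$ act by $\mathrm{diag}(\sqrt2,1)$ on each $t_i$
and trivially on each $u_i$. Expanding~\eqref{P} gives
$2\delta P_\pm=\mathcal A\mp\sqrt2\,\mathcal B$, where
\begin{equation}
\mathcal A=T_1T_2+2U_1U_2+T_1U_1T_3-2U_3,\qquad
\mathcal B=T_1U_2+U_1T_2+T_1U_1U_3-T_3 .
\end{equation}
After a small change of $\gamma$ at fixed $\rho$, we have $\gamma=\gamma'\delta$,
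where $\gamma'$ is rational and its lower-left entries $c'_j$ are nonzero. For
$\rho_\pm=m\pm n\sqrt2$ the flux~\eqref{family} is then
\begin{equation}\label{integer}
\F=\gamma'(m\mathcal A-2n\mathcal B).
\end{equation}
Let $M$ be a common denominator of the coefficients of $\gamma'\mathcal A$ and
$\gamma'\mathcal B$. Then~\eqref{integer} is admissible for all
$m,n\in M\mathbb Z$. The positive multiples of $\sqrt2$ are dense modulo one, so
there is a sequence of such pairs with $\rho_-\to\rho$ and $\rho_+\to+\infty$.

In particular $m\neq0$ eventually. The coefficient of $T_1T_2T_3$
in~\eqref{integer} is obtained by setting each $T_i$ in
$m\mathcal A-2n\mathcal B$ equal to the corresponding $-d'_j/c'_j$, followed by an
invertible linear map on polynomials in the $U_i$. The term $2mU_1U_2$ cannot
cancel in this substitution, so the $R$-flux is nonzero.

Since $\im z_j=\det\gamma_j\,\im\zeta_j/|c_j\zeta_j+d_j|^2$, a K\"ahler
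transformation turns~\eqref{KW} into the same $K$ in the variables $\zeta$, up to
a constant, with superpotential
\begin{equation}
W=\rho_+P_++\rho_-P_-+J_\gamma\Wnp .
\end{equation}
Near~\eqref{locus} take the coordinates $\phi=(S,-iu_2,-iu_3)$ and
\begin{equation}
x=(t_1-u_1,\;t_1u_1+1,\;t_2-u_2,\;t_3-u_3).
\end{equation}
They are regular because the Jacobian of $(x_1,x_2)$ is $t_1+u_1=2i$. In these
coordinates $P_+=x_1x_3+x_2x_4$. Apply the lemma with $N=\rho_+$. The limit $L$ is
$J_0\Wred$, and $E$ equals $(\xi_3,\xi_4,\xi_1,\xi_2)$ plus a function of $\phi$.
Thus $\xi\mapsto E$ is an affine bijection, and all hypotheses hold.
\end{proof}

\section{Single-Condensate Uplift to dS}\label{app:one}

We prove Result~\ref{one}. Choose $\gamma_1,\gamma_2$ to give the prescribed
$T_1,U_1$. Choose the other four matrices with top row $(0,-3N/\pi)$ and bottom
rows $(1,\mp1)$, so that
\begin{equation}\label{embed}
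T_{k+1}=\frac{3N}{\pi}\,\frac{i}{Y_k+i},\qquad
U_{k+1}=\frac{3N}{\pi}\,\frac{i}{Y_k-i},\qquad J=(1+Y_1^2)(1+Y_2^2).
\end{equation}
For a constant $b>0$, to be fixed below, set $\sigma_1=0$, $\sigma_0=Ne^{-bN}$ and
\begin{equation}
g(Y)=\frac{Y}{1+Y^2},\qquad G=\frac b2+g,\qquad h=G(Y_1)+G(Y_2).
\end{equation}
Note that $\re h>0$. The imaginary parts in~\eqref{embed} diverge locally
uniformly, and $\eta(z)^{-2}=e^{-i\pi z/6}\prod_{n\geq1}(1-e^{2\pi inz})^{-2}$.
With $\hat S=aS/N$ and $x=\hat S-h(Y)$ we obtain
\begin{equation}
\frac{\Wred}{\sigma_0}=1+\frac{C_N(Y)}{N}\,e^{-Nx},\qquad
C_N\to C=\frac{A\,J}{\eta(T_1)^2\eta(U_1)^2}\neq0 .
\end{equation}
In the variables $(\hat S,Y)$, $K_{\rm red}$ depends on $N$ only through an additive
constant. So~\eqref{hyp} holds with $L=1$ and $E=-Ce^{-\xi}$, which takes every
nonzero value.

The limiting derivatives of the superpotential with respect to $\hat S$ and $Y_k$
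are $E$ and $-EG'(Y_k)$. Define
\begin{equation}
\chi=-2E\re h,\qquad\lambda_k=-\frac{y_kG'(Y_k)}{\re h},\qquad
\Lambda=\lambda_1+\lambda_2,\qquad\Delta=\lambda_1-\lambda_2 .
\end{equation}
The limit of $V/m_{3/2}^2$ is then
\begin{equation}
|1+\chi|^2+2\sum_k\bigl|1+\tfrac12\lambda_k\chi\bigr|^2-3
=2+2\re\bigl[(1+\Lambda)\chi\bigr]
+\tfrac14\bigl(4+|\Lambda|^2+|\Delta|^2\bigr)|\chi|^2 .
\end{equation}
The minimizing $\chi$ is nonzero whenever $\Lambda\neq-1$, and this is the
remaining hypothesis on $E$ in the lemma. Substituting it gives, up to a positive
constant,
\begin{equation}\label{V0}
V_0=\frac{\mathsf v(Y)}{y_1^2y_2^2\re h},\qquad
\mathsf v=2\,\frac{6+|\Delta|^2-|\Lambda+2|^2}{4+|\Lambda|^2+|\Delta|^2},
\end{equation}
where $\mathsf v$ is the ratio $V_0/m_{3/2}^2$.

Stability reduces to a one-field problem. Put
\begin{equation}
\psi(Y)=\sqrt6\,\re G(Y)-\bigl|2\re G(Y)-(\re Y)\,G'(Y)\bigr| .
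\end{equation}
The triangle inequality gives
$(\sqrt6-|\Lambda+2|)\re h\geq\psi(Y_1)+\psi(Y_2)$. By~\eqref{V0},
\begin{equation}\label{bound}
V_0\geq\omega(Y)\bigl[\psi(Y_1)+\psi(Y_2)\bigr]
\end{equation}
for a positive continuous function $\omega$, with equality when $Y_1=Y_2$. We now
choose $b$ so that $\psi$ has a nondegenerate minimum of value zero.

Let $\lambda=\sqrt6-2$. On the real axis write $Y=y=e^r>1$ and $\tau=\tanh r$.
Then $g=\frac12\sqrt{1-\tau^2}$ and $yG'=-\tau g<0$, so
\begin{equation}
\psi=\lambda G+yG'=\tfrac12\lambda b+(\lambda-\tau)g,\qquad
\frac{d\psi}{dr}=(2\tau^2-\lambda\tau-1)\,g .
\end{equation}
Both expressions vanish for
\begin{equation}\label{star}
\tau=\frac{\lambda+\sqrt{\lambda^2+8}}4,\qquad
b=b_*:=\Bigl(\frac\tau\lambda-1\Bigr)\sqrt{1-\tau^2}.
\end{equation}
Here $0.44<\lambda<0.45$ and $0.82<\tau<0.83$, so $b_*>0$. Call this point $y_*$.
There $\tau g=\lambda G$, and
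\begin{equation}\label{radial}
0<\frac{y^2\psi_{yy}}G=\frac\lambda\tau(4\tau-\lambda)(1-\tau^2)
<4\lambda(1-\tau^2)<0.6 .
\end{equation}

For the imaginary direction write $Y=y+i\theta$. The function $\psi$ is even in
$\theta$, so $\psi_\theta=\psi_{y\theta}=0$ on the real axis. At $y_*$ we have
$2G-yG'=\sqrt6\,G$, and expanding the modulus gives
\begin{equation}
\psi_{yy}=(\lambda+2)G''+yG''',\qquad
\psi_{\theta\theta}=-\lambda G''-yG'''-\frac{y^2(G'')^2}{\sqrt6\,G}.
\end{equation}
The conditions $\psi=\psi_y=0$ imply $y^2G''=\mu G$, where
$\mu=\lambda(\lambda+1)=8-3\sqrt6$ lies between $0.65$ and $0.66$. Therefore
\begin{equation}\label{trace}
\frac{y^2(\psi_{yy}+\psi_{\theta\theta})}G=\mu\Bigl(2-\frac\mu{\sqrt6}\Bigr)>1 .
\end{equation}
Comparing~\eqref{radial} and~\eqref{trace} shows that $\psi_{\theta\theta}>0$.

By~\eqref{bound}, $V_0$ vanishes at $Y_1=Y_2=y_*$ and is bounded below nearby by a
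positive-definite quadratic form. This is a stable Minkowski minimum, and it has
$\Lambda=\lambda\neq-1$. By the implicit function theorem it persists for $b$ near
$b_*$. At $b_*$ the derivative of the minimum energy with respect to $b$ equals
$\partial_bV_0$. This is positive, because~\eqref{bound} is an equality on the
diagonal and $\partial_b\psi=\lambda/2$. The value of $\mathsf v$ at the minimum
thus covers an interval $(0,v_0)$ as $b$ increases from $b_*$. The constant $v_0$
is absolute, since~\eqref{V0} contains no parameter other than $b$.

Fix $b$ so that this value is $v$. The lemma gives stable minima of the reduced
model for all large $N$, with $V/m_{3/2}^2\to v$ and $aS/N\to h$. Their moduli grow
as in~\eqref{embed}, and $\log m_{3/2}=-bN+O(\log N)$. For each $N$, the Reduction
supplies an admissible flux that reproduces these quantities with arbitrarily
small relative error. This proves Result~\ref{one}. At $b=b_*$ the ratio of the
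threshold term to $aS$ is $g/G=\lambda/\tau\approx0.54$, as quoted in the main text.

\section{Racetrack Uplift to dS}\label{app:two}

We prove Result~\ref{two}. First consider the two-field model with K\"ahler
potential $-2\log y_1-2\log y_2$ and superpotential
\begin{equation}\label{L}
L=1+\sum_{k=1}^2\Bigl[\alpha(Y_k-1)+\frac\beta2(Y_k-1)^2\Bigr],\qquad
\alpha=1-q,\qquad\beta=\frac52-3q .
\end{equation}
The range $0<v<6/25$ corresponds to $\sqrt3/2<q<9/10$, so $\beta\neq0$. The
potential is
\begin{equation}
V_0=\frac{2\sum_k|L-y_k\partial_kL|^2-3|L|^2}{y_1^2y_2^2}.
\end{equation}
Write $Y_k=1+s_k+i\theta_k$. At the origin these four real fields are canonically
normalized, $m_{3/2}=1$, and $V_0=4q^2-3=v$. The potential is even under
$(\theta_1,\theta_2)\to-(\theta_1,\theta_2)$, and
\begin{equation}
\partial_{s_k}V_0=4q(\alpha-\beta)-6\alpha-2v=0 .
\end{equation}
To second order,
\begin{equation}
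\begin{aligned}
V_0-v={}&(2\beta^2-\alpha^2-3\beta-v)(s_1^2+s_2^2)-(8\alpha\beta+6\alpha^2+4v)s_1s_2\\
&+(\alpha^2+2\beta^2-\beta)(\theta_1^2+\theta_2^2)+(2\alpha^2-8\alpha\beta)\theta_1\theta_2 .
\end{aligned}
\end{equation}
A form $c(s_1^2+s_2^2)+c's_1s_2$ has Hessian eigenvalues $2c\pm c'$. Substituting
$\alpha,\beta,v$ gives the four polynomials~\eqref{masses}. The first is positive
for $0<q<9/10$. The largest roots of the other three are $(47+\sqrt{193})/72$,
$(9+\sqrt{17})/16$ and $5/6$, all below $0.85<\sqrt3/2$. Hence $Y=(1,1)$ is a
stable minimum.

It remains to obtain~\eqref{L} from~\eqref{reduced}. Define real numbers
$\kappa,\nu$ by
\begin{equation}
\frac2\beta L=Y_1^2+Y_2^2-2\kappa(Y_1+Y_2)+\nu .
\end{equation}
For $\epsilon>0$ the quadratics $1-\epsilon(\zeta^2\pm2\kappa\zeta)$ have real
roots, so each is a product of two real factors $c_j\zeta+1$. Use these factors as
the bottom rows of $\gamma_3,\gamma_4$ for the upper sign and of
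$\gamma_5,\gamma_6$ for the lower sign. Then
\begin{equation}
J=\bigl[1+\epsilon(Y_1^2-2i\kappa Y_1)\bigr]\bigl[1+\epsilon(Y_2^2+2i\kappa Y_2)\bigr].
\end{equation}
Give $\gamma_1,\gamma_2$ the bottom row $(0,1)$. Fix all six top rows by requiring
$\gamma_j(i)=z^0_j$; the determinants are positive because $z_j^0\in\mathbb H$.
With $w=\Omega(S_0)$, choose
\begin{equation}
\sigma_0=w(\epsilon\nu-1),\qquad\sigma_1=-2(1-i)\kappa\epsilon w .
\end{equation}
The leading constant and the imaginary linear terms cancel, leaving
\begin{equation}
\frac{\Wred}{\epsilon w}=\frac2\beta L(Y)+O(\epsilon)+\frac{\Omega(S)-w}{\epsilon w}\,J(Y),
\end{equation}
where the $O(\epsilon)$ term depends only on $Y$.

Apply the lemma with $x=S-S_0$ and $N=1/\epsilon$. The last term is $O(\epsilon)$ at
$x=\epsilon\xi$, and $E=\Omega''(S_0)\xi/w$ is a bijection. For small $\epsilon$ the
reduced model therefore has a stable minimum tending to $(S_0,1,1)$, with the
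stated energy and mass ratios. The $\gamma_j$ are hyperbolic isometries, so
$z\to z^0$. The superpotential in the original variables is
$\Wred/J=O(\epsilon)$, so $m_{3/2}\to0$. The Reduction and a diagonal choice of
fluxes complete the proof.

\section{Comparison with Earlier de Sitter Constructions}\label{app:comp}

The idea of seeking heterotic dS vacua with $R$-flux and a condensate is taken
from~\cite{FS}. Our results replace the two-field saddle~\eqref{tachyon} by minima
in fourteen fields. They use no $\alpha'$ term, and the flux integers now set the
vacuum energy and, in Result~\ref{one}, the four-dimensional coupling.

In heterotic orbifolds without these fluxes, a study of the bulk moduli in
explicit models found only unstable dS points~\cite{PRZ}. Modular-invariant
condensate potentials obey dS no-go theorems, which were evaded
in~\cite{LRW1,LRW2}, for two and four complex moduli, by adding non-perturbative
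corrections to the dilaton K\"ahler potential. Other constructions uplift with
matter fields~\cite{SW}. On Calabi--Yau threefolds, \cite{CdAW} stabilizes all
geometric moduli by combining condensates, instantons and $\alpha'$ corrections
with the fractional Chern--Simons flux of~\cite{GKLM}. Our construction needs no
correction to $K$, no matter uplift and no fractional flux, and the condensate
prefactors are not adjusted. We know of no earlier heterotic dS minimum with
these properties.

The closest technical antecedent is~\cite{DKP}, which combines the
superpotentials of $N=4$ gaugings with condensates. It contains the
supersymmetric mass term $(U_1-T_1)(U_2-T_2)$, which is the first term of $P_+$,
and it uses large heterotic fluxes to let a condensate govern supersymmetry
breaking. Lifting a flat flux locus by small effects is also the strategy
of~\cite{DKMM} in type IIB. Dense spectra from incommensurate charges appear
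in~\cite{FMSW}. The near-cancellation that makes the dilaton heavy in
Appendix~\ref{app:two} is the mechanism of~\cite{KL}. What we add is the
family~\eqref{integer}, in which a densely adjustable coupling is compatible with
integrality and with~\eqref{bianchi}, and the proof that it yields dS minima.

Among type II models with non-geometric flux, the review in~\cite{Plauschinn}
found none of the examples it examined to be both fully stable and consistent. In
particular, it found that the fourteen-field minima of~\cite{BDD} violate the
Bianchi identities. Our fluxes satisfy the heterotic identities exactly. KKLT and
the large volume scenario~\cite{KKLT,LVS} pursue the further goal of a controlled
ten-dimensional solution, which remains open for the vacua found here.

\begin{thebibliography}{99}
\small
\bibitem{MN} J.~Maldacena and C.~N\'u\~nez, hep-th/0007018.
\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~Trivedi, hep-th/0301240.
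\bibitem{LVS} V.~Balasubramanian, P.~Berglund, J.~Conlon and F.~Quevedo, hep-th/0502058.
\bibitem{STW} J.~Shelton, W.~Taylor and B.~Wecht, hep-th/0508133.
\bibitem{dCGM} B.~de Carlos, A.~Guarino and J.~M.~Moreno, arXiv:0911.2876.
\bibitem{BDD} J.~Bl{\aa}b\"ack, U.~Danielsson and G.~Dibitetto, arXiv:1301.7073.
\bibitem{Plauschinn} E.~Plauschinn, arXiv:2011.08227.
\bibitem{GJZ} F.~F.~Gautason, D.~Junghans and M.~Zagermann, arXiv:1204.0807.
\bibitem{KMMS} D.~Kutasov, T.~Maxfield, I.~Melnikov and S.~Sethi, arXiv:1504.00056.
\bibitem{DRSW} M.~Dine, R.~Rohm, N.~Seiberg and E.~Witten, Phys.\ Lett.\ B 156 (1985) 55.
\bibitem{RW} R.~Rohm and E.~Witten, Annals Phys.\ 170 (1986) 454.
\bibitem{BCLLO} E.~Buchbinder, A.~Constantin, L.~Leung, A.~Lukas and B.~Ovrut, arXiv:2605.04148.
\bibitem{FS} M.~Faizal and A.~Shabir, \emph{A Novel Construction of de Sitter Vacua in Heterotic String Theory}, arXiv:2506.04059.
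\bibitem{DKP} J.-P.~Derendinger, C.~Kounnas and P.~M.~Petropoulos, hep-th/0601005.
\bibitem{ACFI} G.~Aldazabal, P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez, hep-th/0602089.
\bibitem{DFMR} G.~Dibitetto, J.~J.~Fern\'andez-Melgarejo, D.~Marqu\'es and D.~Roest, arXiv:1203.6562.
\bibitem{FILQ} A.~Font, L.~E.~Ib\'a\~nez, D.~L\"ust and F.~Quevedo, Phys.\ Lett.\ B 245 (1990) 401;
S.~Ferrara, N.~Magnoli, T.~R.~Taylor and G.~Veneziano, Phys.\ Lett.\ B 245 (1990) 409.
\bibitem{Krasnikov} N.~V.~Krasnikov, Phys.\ Lett.\ B 193 (1987) 37.
\bibitem{DH} A.~Dabholkar and C.~Hull, hep-th/0210209.
\bibitem{GS} M.~G\'omez-Reino and C.~Scrucca, hep-th/0602246.
\bibitem{OPSV} H.~Ooguri, E.~Palti, G.~Shiu and C.~Vafa, arXiv:1810.05506.
\bibitem{BGS} L.~Brizi, M.~G\'omez-Reino and C.~Scrucca, arXiv:0904.0370.
\bibitem{PRZ} S.~Parameswaran, S.~Ramos-S\'anchez and I.~Zavala, arXiv:1009.3931.
\bibitem{LRW1} J.~M.~Leedom, N.~Righi and A.~Westphal, arXiv:2212.03876.
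\bibitem{LRW2} J.~M.~Leedom, N.~Righi and A.~Westphal, arXiv:2605.05322.
\bibitem{SW} M.~Serone and A.~Westphal, arXiv:0707.0497.
\bibitem{CdAW} M.~Cicoli, S.~de Alwis and A.~Westphal, arXiv:1304.1809.
\bibitem{GKLM} S.~Gukov, S.~Kachru, X.~Liu and L.~McAllister, hep-th/0310159.
\bibitem{DKMM} M.~Demirtas, M.~Kim, L.~McAllister and J.~Moritz, arXiv:1912.10047.
\bibitem{FMSW} J.~Feng, J.~March-Russell, S.~Sethi and F.~Wilczek, hep-th/0005276.
\bibitem{KL} R.~Kallosh and A.~Linde, hep-th/0411011.
\end{thebibliography}

\end{document}
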